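\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\newenvironment{proofof}[1]{\begin{proof}[Proof of {#1}]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\R}{\mathcal R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\sz}[1]{\|#1\|}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\comp}{comp}

\title{Packing Odd Trails in Critical Graphs:\\ Churchley's Conjecture up to a Factor of $5/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{totally odd immersion} of $K_t$ consists of $t$ vertices that are pairwise joined by edge-disjoint trails of odd length. Churchley conjectured that every graph without such an immersion is $(t-1)$-colorable.

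We prove that, for all large $t$, every such graph is $\lfloor 5t/3\rfloor$-colorable. The linear bound of McFarland has a coefficient larger by several orders of magnitude. Our bound is also less than half of the bound of about $3.54t$ that Gauthier, Le and Wollan obtained for immersions with no parity requirement.

The proof has two parts. Using the min-max theorem of Ibrahimpur and Swamy for odd $(s,s)$-trails, we show that every large vertex set of a $k$-critical graph is the root of $(1-o(1))k^2/4$ edge-disjoint parity-breaking trails. We then connect branch vertices to these trails and to each other, using random walks in a large expander or multicommodity flows in a small dense subgraph.
\end{abstract}

\section{Introduction}

Hadwiger's conjecture asserted that a graph of chromatic number $t$ has a $K_t$-minor. It is now known to be false~\cite{OpenAI}, and its odd-minor strengthening fails by a factor of at least $3/2$~\cite{KSSW}. The counterparts for edge-disjoint routing remain open. An \emph{immersion} of $K_t$ in a graph $G$ consists of $t$ distinct \emph{branch vertices} and $\binom t2$ edge-disjoint trails, one joining each pair. Lescure and Meyniel~\cite{LM} and Abu-Khzam and Langston~\cite{AKL} conjectured that $\chi(G)\ge t$ forces an immersion of $K_t$. The immersion is \emph{totally odd} if all its trails have odd length, and Churchley~\cite{Churchley} conjectured that $\chi(G)\geq t$ forces this too.

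Totally odd immersions were the motivation for the packing and covering theorems for odd $(u,v)$-trails of Churchley, Mohar and Wu~\cite{CMW} and of Ibrahimpur and Swamy~\cite{IS}. Those theorems concern a single pair of vertices, and~\cite{IS} determines the exact worst-case cost of parity in that setting. For a clique, the cost has been much less clear. Without parity, about $3.54t$ colors suffice~\cite{GLW}. With parity, McFarland~\cite{McF} proved a linear bound; the arXiv version gives $700{,}000\,t+32{,}000{,}000$.

\paragraph{Our results.}
Our main result (Theorem~\ref{thm:main}) is that, for large $t$, a graph with no totally odd immersion of $K_t$ has chromatic number at most $5t/3$. The graph $K_{t-1}$ shows that the coefficient cannot be below $1$. We do not prove the conjecture itself, and Section~\ref{sec:ext} explains where our argument loses.

An auxiliary result may be useful elsewhere. Theorem~\ref{thm:ears} says that a $k$-critical graph has $(1-o(1))k^2/4$ edge-disjoint parity-breaking trails rooted at \emph{any} sufficiently large vertex set. So a critical graph always has odd trails available wherever we choose to place the branch vertices.

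\paragraph{Our techniques.}
Kempe chains are odd, so a critical graph with a vertex of low degree already contains the immersion. We may therefore assume that the minimum degree is at least $7t/3$. We take a minimal vertex set with a small edge boundary.

If this set is large, it is an expander. Random walks then give a totally \emph{even} immersion of a pseudorandom graph with far more than $t^2$ edges. We attach odd trails to it by a rerouting argument modeled on the contact argument of~\cite{IS}, and spend one odd trail on each pair of branch vertices.

If the set has $O(t)$ vertices, we choose the branch vertices at random and divide the remaining edge capacity among them, in proportion to their demands. This splits the multicommodity problem into single-commodity problems, which we solve by checking cuts. The resulting fractional routing is then rounded.

\paragraph{Related work.}
Linear bounds for ordinary immersions are due to DeVos et al.~\cite{DeVos}, Dvo\v r\'ak and Yepremyan~\cite{DY}, and Gauthier, Le and Wollan~\cite{GLW}. For graphs with independence number two, the conjectures of~\cite{AKL} and~\cite{LM} were proved by Dahlke~\cite{Dahlke} and by Deng and Wu~\cite{DW}, respectively. Jim\'enez, Quiroz and Thraves Caro~\cite{JQT} proposed a stronger form of Churchley's conjecture, with odd paths that avoid the other branch vertices. For that form, Bustamante~\cite{Bus} obtained $\chi\le 3(t-1)\ln\alpha$, where $\alpha\geq2$ is the independence number. For minors and odd minors, bounds with coefficient $3$ are due to Norin and Wood (see~\cite{Wood}).

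Several of our ingredients come from earlier work.
\begin{itemize}[nosep]
\item The Kempe-chain lemma goes back to~\cite{AKL,GLW}.
\item The quantity in Lemma~\ref{lem:perimeter} is essentially the perimeter of Churchley and Mohar~\cite{CM}. The dichotomy between many odd trails and a nearly bipartite part also underlies~\cite{McF}.
\item The choice of a minimal set follows Mader~\cite{Mader} and Koml\'os and Szemer\'edi~\cite{KS}. Expanders were applied to immersions in~\cite{LWY}.
\item Routing by random walks is due to Broder, Frieze and Upfal~\cite{BFU}, and Lemma~\ref{lem:walk} uses the spectral-profile method of~\cite{GMT}.
\item Our rounding adapts the method of Haxell and R\"odl~\cite{HR} and Yuster~\cite{Yuster}.
\end{itemize}

\section{Preliminaries and notation}

Graphs are finite and simple. For vertex sets $X,Y$ of a graph $G=(V,E)$, let $e(X)$ be the number of edges inside $X$. Let $e(X,Y)$ be the number of \emph{ordered} pairs $(x,y)\in X\times Y$ with $xy\in E$; the two sets may overlap. Put $d(X)=e(X,V\sm X)$ and $\vol(X)=\sum_{v\in X}\deg(v)$. A subscript indicates a graph other than $G$. We write $\log$ for $\log_2$.

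A \emph{trail} is a walk with no repeated edge. It has two ends, which may coincide. Given disjoint sets $A,B$, a trail with both ends in $A\cup B$ is \emph{parity-breaking} if it is odd with its ends in the same set, or even with its ends in different sets.

A graph is \emph{$k$-critical} if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colorable. Such a graph is $(k-1)$-edge-connected~\cite{Dirac}. We use the following two theorems. The first is derived in~\cite{IS} from the $A$-paths theorem of Chudnovsky et al.~\cite{CGG}.

\begin{theorem}[{\cite[Theorem 6.1]{IS}}]\label{thm:IS}
The maximum number of edge-disjoint odd $(s,s)$-trails in a graph $G$ equals the minimum, over bipartite subgraphs $(S,F)$ with $s\in S$, of
\[
e(S)-|F|+\sum_{K\in\comp(G-S)}\bigl\lfloor e(S,K)/2\bigr\rfloor ,
\]
where $\comp(G-S)$ is the set of components of $G-S$.
\end{theorem}

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
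For all $r$ and $\zeta>0$ there is $\xi>0$ with the following property. Suppose a hypergraph with edges of size at most $r$ has a fractional matching of total weight $W$, in which the edges containing any two given vertices have total weight at most $\xi$. Then it has a matching of size at least $(1-\zeta)W$.
\end{theorem}

We also use standard forms of Cheeger's inequality, of the regularity and counting lemmas for $[0,1]$-weighted graphs (see~\cite{Lovasz}), and of the weak regularity lemma~\cite{FK}.

Fix $\eta=1/2000$ and $\gamma=\eta^2/100$. Let $\eps\le10^{-4}$ be an absolute constant that is sufficiently small compared with $\gamma$. The constants implicit in $O(\eps)$ are absolute. The notation $o(\cdot)$ refers to $t\to\infty$ with all constants fixed.

\section{Main results and proof overview}

\begin{theorem}\label{thm:main}
There is $t_0$ such that, for all $t\ge t_0$, every graph with no totally odd immersion of $K_t$ has chromatic number at most $5t/3$.
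\end{theorem}

The odd trails that we need are supplied by the next theorem.

\begin{theorem}\label{thm:ears}
Let $\zeta>0$, and let $k$ be large in terms of $\zeta$. Let $A,B$ be disjoint vertex sets in a $k$-critical graph, and let $q\ge2$ be an integer with $(|A\cup B|-k)q\ge2k^2$. Then there are at least $(1-\zeta)k^2/4$ edge-disjoint parity-breaking trails such that each vertex is an end at most $q$ times.
\end{theorem}

\begin{definition}
A \emph{near-immersion} is a set $T$ of at least $(1+\eta)t$ vertices, together with edge-disjoint odd trails joining all but at most $\gamma t^2$ pairs of $T$.

Put $r(x)=\eps/\log(2+x/t^2)$. A \emph{piece} of $G$ is an inclusion-minimal nonempty set $V_0$ with $d(V_0)\le r(\vol V_0)\vol(V_0)$.
\end{definition}

Every nonempty graph has a piece, because $d(V)=0$. The next two theorems concern graphs with the following property.
\begin{equation}\tag{$*$}\label{eq:star}
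G\text{ is $k$-critical, where }k=\lfloor5t/3\rfloor+1,\text{ and has minimum degree at least }7t/3.
\end{equation}

\begin{theorem}\label{thm:large}
There is a constant $C$ such that, for large $t$, every graph that satisfies~\eqref{eq:star} and has a piece of volume greater than $Ct^2$ contains a near-immersion.
\end{theorem}

\begin{theorem}\label{thm:small}
For every constant $C$ and all large $t$, every graph that satisfies~\eqref{eq:star} and has a piece of volume at most $Ct^2$ contains a near-immersion.
\end{theorem}

\begin{proofof}{Theorem~\ref{thm:main}}
It suffices to find a totally odd immersion of $K_t$ in every $k$-critical graph $G$ with $k=\lfloor5t/3\rfloor+1$.

Let $v$ be a vertex, and color $G-v$ with $k-1$ colors. Every color appears on the neighbors of $v$, so at least $2(k-1)-\deg(v)$ colors appear there exactly once. Any two neighbors carrying such colors are joined by a path alternating in those two colors, since otherwise a Kempe exchange frees a color for $v$. These paths are odd and edge-disjoint. With the edges at $v$, they form a totally odd immersion of a clique of order at least $2k-1-\deg(v)$. We may therefore assume that $\deg(v)\ge2k-t>7t/3$ for every $v$.

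Now~\eqref{eq:star} holds, and Theorems~\ref{thm:large} and~\ref{thm:small} give a near-immersion on a set $T$. Call a pair of $T$ \emph{missing} if it has no trail. At most $20\gamma t/\eta=\eta t/5$ vertices lie in more than $\eta t/10$ missing pairs. Choose a set $T_0$ of $t$ other vertices, so that $|T\sm T_0|\ge\eta t$.

We handle the missing pairs $xy$ of $T_0$ one at a time. For each, we concatenate three unused trails joining $xa$, $ab$ and $by$, with distinct $a,b\in T\sm T_0$. At any time, each of $x,y$ has unused trails to at least $0.8\eta t$ vertices of $T\sm T_0$. This gives more than $2\gamma t^2$ candidate pairs $ab$, and at most $2\gamma t^2$ of them are missing or used. So the step is always possible. Three odd trails concatenate to an odd trail, so $T_0$ is the branch set of a totally odd immersion.
\end{proofof}

Sections~\ref{sec:ears}, \ref{sec:large} and~\ref{sec:small} prove Theorems~\ref{thm:ears}, \ref{thm:large} and~\ref{thm:small}. The last two sections both use the first, and are independent of each other.

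\section{Proof of Theorem~\ref{thm:ears}: packing parity-breaking trails}\label{sec:ears}

We first bound the covering side of Theorem~\ref{thm:IS}. The graph $K_k$ shows that the constant $1/4$ in the next lemma is best possible.

\begin{lemma}\label{lem:perimeter}
Let $0<\xi<1/2$, and let $k$ be large in terms of $\xi$. If $G$ is $k$-critical, $|X|\ge k$, and $(X_1,X_2)$ is a partition of $X$, then
\[
e(X_1)+e(X_2)+d(X)/2\ \ge\ (1-2\xi)k^2/4 .
\]
\end{lemma}

\begin{proof}
Suppose not. For $X'\subseteq X$ and $v\in X'\cap X_i$, let $a(v)$ be the number of neighbors of $v$ in $X'\cap X_i$, and let $b(v)$ be the number outside $X'$. Starting with $X'=X$, repeatedly remove a vertex with $2a(v)+b(v)\ge(1-\xi)k$.

Suppose $v$ is removed after $j$ other vertices. Then $2a(v)$ plus the number of neighbors of $v$ outside $X$ is at least $(1-\xi)k-j$. If $\lceil(1-\xi)k\rceil$ vertices were removed, summing would give $2e(X_1)+2e(X_2)+d(X)\ge(1-\xi)^2k^2/2$, a contradiction. So the process stops with $|X\sm X'|<(1-\xi)k$. In particular $X'\ne\emptyset$, and
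\begin{equation}\label{eq:stop}
2a(v)+b(v)<(1-\xi)k\qquad\text{for all }v\in X'.
\end{equation}

Color $G-X'$ with $k-1$ colors. Choose disjoint sets $P_1,P_2$, each of $p=\lfloor\xi k/4\rfloor$ colors that do not appear on $X\sm X'$. Put each remaining color into $Q_1$ or $Q_2$, independently and uniformly at random.

Call $v\in X'\cap X_i$ \emph{light} if it has fewer than $p$ neighbors in $X_i\cup(V\sm X)$, and \emph{heavy} otherwise. By our assumption there are $O(k/\xi)$ heavy vertices. By~\eqref{eq:stop}, at least $2a(v)+\xi k/2-1$ colors of $Q_1\cup Q_2$ are absent from the colored neighbors of $v$. By Hoeffding's inequality and a union bound, we can choose $Q_1,Q_2$ so that each heavy $v\in X_i$ has more than $a(v)$ such colors in $Q_i$.

Now color the heavy vertices of $X'\cap X_i$ greedily from $Q_i$, and the light ones greedily from $P_i$. The second step succeeds because no vertex of $X_{3-i}$ or of $X\sm X'$ uses $P_i$. This is a $(k-1)$-coloring of $G$, a contradiction.
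\end{proof}

\begin{proofof}{Theorem~\ref{thm:ears}}
Form $G^+$ by adding a vertex $s$, joined to each vertex of $A$ by $q$ new paths of length $3$ and to each vertex of $B$ by $q$ new paths of length $2$. An odd $(s,s)$-trail contains an odd $(s,s)$-subtrail that does not visit $s$ internally. Removing the two new paths from this subtrail leaves a parity-breaking trail of $G$. So it suffices to show that the expression in Theorem~\ref{thm:IS} is at least $(1-\zeta)k^2/4$ for every bipartite subgraph $(S,F)$ of $G^+$ with $s\in S$. Let $X=S\cap V(G)$.

Suppose $|X|<k$. A component of $G^+-S$ that contains $j\ge1$ vertices of $A\cup B$ sends at least $jq$ edges to $S$, and so contributes at least $jq/3$. The total is at least $(|A\cup B|-k)q/3\ge2k^2/3$.

Suppose $|X|\ge k$, and let $(X_1,X_2)$ be the partition of $X$ given by a bipartition of $(S,F)$. Every component that meets $V(G)$ sends at least $k-1$ edges of $G$ to $X$, by edge-connectivity. The expression is therefore at least
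\[
e(X_1)+e(X_2)+\Bigl(1-\frac1{k-1}\Bigr)\frac{d(X)}2 ,
\]
and Lemma~\ref{lem:perimeter} with $\xi=\min\{\zeta,1\}/4$ completes the proof.
\end{proofof}

\section{Proof of Theorem~\ref{thm:large}: routing in a large piece}\label{sec:large}

Let $V_0$ be a piece with $\vol(V_0)=\Lambda t^2$, where $\Lambda>C$. Put
\[
t_1=\lceil(1+\eta)t\rceil,\qquad \gamma_1=\gamma/10^4,\qquad L=\lceil10/\gamma_1^2\rceil .
\]
We take $C$ large in terms of $\eps$ and $L$. Note that $\Lambda$ is not bounded above by any function of $t$.

\begin{lemma}\label{lem:expander}
There is a bipartite subgraph $F$ on $V_0$, with $m$ edges and minimum degree at least $t/2$, such that $\Lambda t^2/10\le m\le\Lambda t^2/2$ and the following hold.
\begin{enumerate}[(a),nosep]
\item The vertices with $\deg_F(v)<1.1t$ have total $F$-degree at most $m/10$.
\item If $s\ge1$ and $\vol_F(Y)\le\min\{st^2,m\}$, then $d_F(Y)\ge\phi(s)\vol_F(Y)$, where $\phi(s)=\eps/(12\log^2(20s))$.
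\end{enumerate}
\end{lemma}

\begin{proof}
Write $c(Y)=e(Y,V_0\sm Y)$. For nonempty $Y\subsetneq V_0$, the minimality of $V_0$ and the fact that $r$ is decreasing give
\begin{equation}\label{eq:inner}
2c(Y)=d(Y)+d(V_0\sm Y)-d(V_0)>d(Y)-r(\Lambda t^2)\vol(Y).
\end{equation}
Let $F$ be a maximum cut of $G[V_0]$. Then $d_F(Y)\ge c(Y)/2$ for all $Y$, since otherwise switching $Y$ gives a larger cut. By~\eqref{eq:inner}, $\deg_F(v)\ge(1-\eps)\deg(v)/4\ge\max\{t/2,\deg(v)/5\}$. This also gives the bounds on $m$.

A vertex with $\deg_F(v)<1.1t$ sends more than a twentieth of its edges out of $V_0$. Such vertices have volume at most $20d(V_0)\le200\eps m$, which proves (a).

For (b), we may assume $Y\neq\emptyset$. Let $Y'$ be whichever of $Y$ and $V_0\sm Y$ has smaller volume in $G$, and put $x=\min\{5st^2,\Lambda t^2/2\}$. Then $\vol_F(Y)\le\vol(Y')\le x$. Minimality gives $d(Y')>r(x)\vol(Y')$, so~\eqref{eq:inner} yields $2c(Y)\ge(r(x)-r(2x))\vol(Y')$. Finally, $r(x)-r(2x)\ge\eps/(3\log^2(4x/t^2))$ for $x\ge t^2$.
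\end{proof}

Let $P$ be the transition matrix of the simple random walk on $F$. Put $p_j(x,y)=P^j(x,y)/\deg_F(y)$.

\begin{lemma}\label{lem:walk}
There are a constant $K=K(\eps)$ and an even integer $\ell=O(\eps^{-2}\log^5\Lambda)$ such that:
\begin{enumerate}[(a),nosep]
\item $p_j(x,y)\le16/m+K/(t^2j^3)$ for all $x,y$ and all $j\ge1$;
\item $p_\ell(x,y)\ge1/(2m)$ whenever $x$ and $y$ are on the same side of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Norms and inner products are weighted by $\deg_F$. Fix $x$, and put $h_j=p_j(x,\cdot)$ and $a_j=\|h_j\|_2^2$. Then $\|h_j\|_1=1$, the sequence $a_j$ is nonincreasing, and $a_1\le\|h_1\|_\infty\le4/t^2$.

Let $g=h_j+h_{j+1}$. Its two summands are supported on opposite sides of $F$, so
\[
\sum_{uv\in E(F)}(g(u)-g(v))^2=\langle g,(I-P)g\rangle=a_j-a_{j+1}.
\]
The function $g'=\max\{g-a_j/8,0\}$ has support of volume at most $16/a_j$, and $\|g'\|_2^2\ge\|g\|_2^2-a_j/2\ge a_j/2$. Suppose $a_j\ge16/m$. Cheeger's inequality for $g'$, together with Lemma~\ref{lem:expander}(b), gives
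\[
a_j-a_{j+1}\ge\tfrac14\,\phi\bigl(16/(a_jt^2)\bigr)^2a_j .
\]
So, while $a_j\ge 16/m$, it takes $O(\eps^{-2}(i+1)^4)$ steps to pass from $2^{2-i}/t^2$ to $2^{1-i}/t^2$. Hence $a_j\le\max\{16/m,\ O(t^{-2}\exp(-cj^{1/5}))\}$ for some $c=c(\eps)>0$. This proves (a), since $p_{i+j}(x,y)=\langle p_i(x,\cdot),p_j(y,\cdot)\rangle$.

The spectrum of $P$ is symmetric. By Cheeger's inequality, all eigenvalues other than the simple eigenvalues $\pm1$ have modulus at most $1-\phi(\Lambda)^2/2$. So for even $\ell\geq 2$ and $x,y$ on the same side,
\[
|p_\ell(x,y)-1/m|\le(1-\phi(\Lambda)^2/2)^{\ell-2}\cdot4/t^2 .
\]
Since $m\le\Lambda t^2/2$, this proves (b).
\end{proof}

Fix a graph $\Gamma$ on $Lt_1$ vertices in which all degrees are $(1+o(1))t_1$ and
\begin{equation}\label{eq:disc}
e_\Gamma(X,Y)=|X||Y|/L+o(t^2)\qquad\text{for all }X,Y\subseteq V(\Gamma).
\end{equation}
A random graph with edge probability $1/L$ has these properties with high probability.

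\begin{lemma}\label{lem:crossbar}
There is a subgraph $\Gamma'$ of $\Gamma$, lacking at most $t$ vertices and at most $3t_1^2$ edges, that has a totally even immersion in $G$. That is, $V(\Gamma')$ can be identified with a set $Z\subseteq V(G)$ so that the edges of $\Gamma'$ correspond to a family $\Pc$ of edge-disjoint even paths.
\end{lemma}

\begin{proof}
At most $200L^2t$ vertices have $F$-degree above $m/(100L^2t)$. Since $C$ is large, they span at most $m/10$ edges. By Lemma~\ref{lem:expander}(a), at least $0.8m$ edges therefore have an end with $F$-degree between $1.1t$ and $m/(100L^2t)$. So one side of $F$ contains a set $Z_0$ of such vertices with $\vol_F(Z_0)\ge0.4m$. Let $\sigma$ be the distribution on $Z_0$ proportional to $F$-degree. Then $\sigma(v)\le3\deg_F(v)/m$.

For each $i\in V(\Gamma)$, independently choose $z_i$ according to $\sigma$. Then assign distinct uniformly random $F$-neighbors $x_{ij}$ of $z_i$ to the edges $ij$ of $\Gamma$. Finally, for each edge $ij$, independently take a random walk of length $\ell$ from $x_{ij}$, conditioned to end at $x_{ji}$. Adding the edges $z_ix_{ij}$ and $x_{ji}z_j$ gives a walk $W_{ij}$ of length $\ell+2$ from $z_i$ to $z_j$.

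Given $z_i$ and $x_{ij}$, Lemma~\ref{lem:walk}(b) shows that the probability of any continuation $x_{ij}=v_0,\dots,v_\ell,z$ is at most
\[
\frac{\sigma(z)}{\deg_F(z)}\cdot\frac{\prod_aP(v_{a-1},v_a)}{P^\ell(v_0,v_\ell)}
\ \le\ 6\,P(v_\ell,z)\prod_aP(v_{a-1},v_a).
\]
Thus the law of $W_{ij}$ is at most $6$ times the law of a simple random walk from $z_i$. In particular, each edge of $F$ occurs in a given position of $W_{ij}$ with probability at most $36/m$. The walks of two disjoint edges of $\Gamma$ are independent, so they share an edge with probability $O(\ell^2/m)$.

Now consider $W_{ij}$ and $W_{ij'}$ with $j\ne j'$. Their first edges differ. Given $z_i=z$, their joint law is at most $72$ times that of two independent simple random walks from $z$. For two such walks, the $a$th edge of one equals the $b$th edge of the other with probability $p_{a+b-2}(z,z)+p_{a+b-1}(z,z)$. Summing over $(a,b)\ne(1,1)$ and using Lemma~\ref{lem:walk}(a), we find that $W_{ij}$ and $W_{ij'}$ share an edge with probability $O(\ell^2/m+K/t^2)$.

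The expected number of walks that share an edge with another is therefore $O(L^2\ell^2t^2/\Lambda+LKt)$. This is at most $t^2/4$ when $C$ and $t$ are large. The expected number of indices $i$ with $z_i=z_j$ for some $j\ne i$ is at most $(Lt_1)^2\max_v\sigma(v)\le t/4$. Choose an outcome in which these numbers are at most $t^2$ and $t$, and delete the offending edges and vertices from $\Gamma$. Each remaining walk contains a path between its ends. That path is even, because $F$ is bipartite and $Z_0$ lies in one side.
\end{proof}

Put $q=\lceil\gamma_1t\rceil$. Apply Theorem~\ref{thm:ears} with $A=Z$, $B=\emptyset$ and $\zeta=\eta$. It gives a family $\R$ of $\binom{t_1}2$ edge-disjoint odd trails with ends in $Z$, such that each vertex is an end at most $q$ times. These trails may overlap the paths of $\Pc$ arbitrarily. We remove most of the overlap by the parity exchange used in~\cite[Section~4]{IS}.

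\begin{lemma}\label{lem:reroute}
The family $\R$ can be chosen so that at most $2t_1^2$ paths of $\Pc$ share an edge with a trail of $\R$.
\end{lemma}

\begin{proof}
An end of a trail in $\R$ is \emph{anchored} on $Q\in\Pc$ if the trail and $Q$ both end at that vertex with the same edge. A \emph{break} of a trail is either an end that is not anchored, or an internal position whose two edges are not consecutive on a path of $\Pc$. Among all families with the properties stated before the lemma, choose $\R$ with the fewest breaks. Call $z\in Z$ \emph{full} if it is an end $q$ times.

We claim that if $Q\in\Pc$ shares an edge with $\R$, then either some end is anchored on $Q$, or both ends of $Q$ are full. Suppose not, and let $z$ be an end of $Q$ that is not full. Follow $Q$ from $z$ to its first edge $e$ that lies on some $R\in\R$. Let $x$ be the vertex just before $e$, and let $Q'$ be the part of $Q$ from $z$ to $x$. Orient $R$ so that $R=R_1+R_2$, where $R_2$ starts with $x,e$. Both $Q'$ and $R_1$ may be trivial.

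By the choice of $e$, and because no end is anchored on $Q$, the trail $R$ has a break at this occurrence of $x$. It also has a later break in $R_2$; otherwise $R_2$ would follow $Q$ and end anchored on it.

Let $\overline R_1$ be the reverse of $R_1$. Exactly one of the trails $Q'+R_2$ and $Q'+\overline R_1$ is odd, and we replace $R$ by it. This preserves edge-disjointness and the bound on ends, because $Q'$ was unused and $z$ was not full. The trail $Q'+R_2$ loses the break at $x$ and gains none. The trail $Q'+\overline R_1$ has at most one break at $x$, gains no other, and loses the later break of $R_2$. In both cases the number of breaks decreases, a contradiction. This proves the claim.

At most $2|\R|\le t_1^2$ paths have an anchored end. There are at most $t_1^2/q$ full vertices, and by~\eqref{eq:disc} and the choice of $L$ they span at most $t_1^2$ edges of $\Gamma$.
\end{proof}

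\begin{proofof}{Theorem~\ref{thm:large}}
Delete from $\Gamma$ the edges not in $\Gamma'$ and the edges whose paths share an edge with $\R$. At most $5t_1^2$ edges are deleted, so at most $10t_1/\gamma_1$ vertices lose more than $\gamma_1t_1$ edges. Let $T\subseteq Z$ consist of $t_1$ other vertices.

To as many ordered pairs $(x,y)$ of $T$ as possible, assign distinct remaining edges $xw_{xy}$ with $w_{xy}\notin T$. By~\eqref{eq:disc}, at most $(\gamma_1+1/L+o(1))t_1^2$ ordered pairs receive no edge. Also assign a different trail of $\R$ to each pair $xy$, and name its ends $b_{xy}$ and $b_{yx}$.

For each assigned edge in turn, join $w_{xy}$ to $b_{xy}$ by a path of length at most $4$ in the remaining unused edges of $\Gamma$, if such a path exists. At the end, at most $10t_1^2$ edges of $\Gamma$ are deleted or used. Call the other edges \emph{free}.

A vertex is \emph{heavy} if more than $t_1/10$ of its edges are not free. It is \emph{blocked} if it is heavy or has more than $t_1/10$ heavy neighbors. There are at most $200t_1$ heavy vertices, and hence at most $2300t_1$ blocked vertices.

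An unblocked vertex has free edges to a set $X$ of at least $(0.8-o(1))t_1$ vertices that are not heavy. If $Y$ is the set of vertices joined to $X$ by free edges, then $e_\Gamma(X,Y)\ge(0.9-o(1))t_1|X|$. By~\eqref{eq:disc}, $Y$ contains more than half of $V(\Gamma)$. So any two unblocked vertices are joined by a free path of length at most $4$.

Consequently an attempt fails only if $w_{xy}$ or $b_{xy}$ is blocked. By~\eqref{eq:disc} and the bound on ends, there are at most $2300t_1^2/L+2300qt_1+o(t^2)$ failures. Altogether, the attempts for both $(x,y)$ and $(y,x)$ are made and succeed for all but $\gamma t^2$ pairs $xy$. For each such pair, replace the edges of $\Gamma$ by their even paths and insert the assigned odd trail. This gives edge-disjoint odd trails, and hence a near-immersion.
\end{proofof}

\section{Proof of Theorem~\ref{thm:small}: routing in a small piece}\label{sec:small}

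\subsection{Rounding fractional routings}

A \emph{routing} in a graph $H$ is a nonnegative weighting $f$ of finitely many walks with distinct ends, such that every edge has load at most $1$. The \emph{load} of an edge is the total weight of the walks using it, counted with multiplicity. Write $f(x,y)$ for the total weight of walks with ends $x$ and $y$, and $|f|$ for the total weight of all walks. In this subsection $C'\geq1$ is a constant and $t\le|V(H)|\le C't$.

\begin{lemma}\label{lem:smooth}
For every $\zeta>0$ there is $K=K(C',\zeta)$ such that the following holds for large $t$. If $f$ is a routing with $f(x,y)\le C'$ for all $x,y$, then there is a routing $g$, supported on paths, such that:
\begin{enumerate}[(a),nosep]
\item $|g|\ge|f|-\zeta t^2$, and $g(x,y)\le f(x,y)$ for all $x,y$;
\item every length that occurs in $g$ is at most $K$ and also occurs in $f$;
\item every $(x,y)$-path of length $\ell$ has $g$-weight at most $Kf(x,y)\,t^{1-\ell}$.
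\end{enumerate}
\end{lemma}

\begin{proof}
Choose constants $1/\ell_0\gg\theta\gg\xi$, all small in terms of $\zeta$ and $C'$. Keep the weights of walks of length $1$ unchanged. Discard the walks longer than $\ell_0$, whose total weight is at most $|E(H)|/\ell_0$. For the other walks, let $a(uv)$ be their load on the pair $uv$, and let $C'b(uv)$ be their total weight with ends $u,v$. Both $a$ and $b$ take values in $[0,1]$.

Take a $\xi$-regular partition for $a$ and $b$ simultaneously, with $M\ge1/\xi$ parts $X_1,\dots,X_M$ of equal size $n_0$ and an exceptional part. Here $M$ is bounded in terms of $\xi$. Discard each walk for which a step, or the pair of ends, meets the exceptional part, lies within a part, lies in an irregular pair, or lies in a pair of density below $\theta$. We use $a$-density for steps and $b$-density for ends. This loses weight $O(C'^3\theta t^2)$.

Fix a direction for each surviving walk. Its \emph{type} is the sequence $\sigma=(i_0,\dots,i_\ell)$ of parts that it visits, where $2\le\ell\le\ell_0$. Let $F_\sigma$ be the total weight of type $\sigma$. Give each sequence $(v_0,\dots,v_\ell)\in X_{i_0}\times\dots\times X_{i_\ell}$ the weight
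\begin{equation}\label{eq:weight}
\frac{F_\sigma}{n_0^{\ell+1}}\cdot\frac{b(v_0v_\ell)}{\bar b_{i_0i_\ell}}\prod_{j=1}^\ell\frac{a(v_{j-1}v_j)}{\bar a_{i_{j-1}i_j}},
\end{equation}
where bars denote densities. Sequences of positive weight are walks in $H$.

The $\ell+1$ normalized factors in~\eqref{eq:weight} are arranged around a cycle. Fix the two vertices $u,v$ of one factor, and let $\rho(u,v)$ be the average, over the other vertices, of the product of the other $\ell$ factors. The mean of $\rho$ is a normalized count of paths of length $\ell$. The mean of $\rho^2$ is a normalized count of cycles of length $2\ell\geq4$. By the counting lemma both means are close to $1$, so the mean of $|\rho-1|$ is at most $\theta^2$.

If every $\rho$ were equal to $1$, the new load on each pair $uv$ would be at most $a(uv)$, and the new weight with ends $u,v$ would be at most $C'b(uv)$. The total weight would be $\sum_\sigma F_\sigma$. Each normalized factor is at most $1/\theta$. So the actual total excess over these bounds, and the actual shortfall in total weight, are each at most $(\ell_0+1)\theta|f|$.

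Reduce the weights to remove the excess. Discard the sequences with a repeated vertex, whose total weight is $o(t^2)$. As $|f|\le C'^2t^2$, properties (a) and (b) follow. Property (c) follows from~\eqref{eq:weight}, since $F_\sigma\le C'^2t^2$ and $n_0\ge t/(2M)$.
\end{proof}

In the next lemma, $T\subseteq V(H)$, and $Q_1,Q_2$ are disjoint sets of nonadjacent pairs of $T$. If $Q_2\ne\emptyset$, we are also given a family $\R'$ of edge-disjoint trails, which are edge-disjoint from $H$ and have their ends in $V(H)\sm T$. We assume that $\max\{|Q_2|,t^2/4\}\le|\R'|\le C't^2$, and that each vertex $b$ is an end $\beta'(b)\le C't$ times. Let $\deg_2(x)$ be the number of pairs of $Q_2$ that contain $x$. Define \emph{demands}
\[
D(x,y)=1\quad(xy\in Q_1),\qquad D(x,b)=\frac{\deg_2(x)\beta'(b)}{2|\R'|}\quad(x\in T,\ b\notin T),
\]
and let all other demands be $0$. If $Q_2=\emptyset$, only the first kind occurs.

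\begin{lemma}\label{lem:round}
Suppose $f$ is a routing with $f(x,y)\le D(x,y)$ for all pairs, and that $|f|$ falls short of the total demand by at most $\Delta$. Then all but $\Delta+o(t^2)$ pairs of $Q_1\cup Q_2$ can be joined by edge-disjoint trails of the following forms.
\begin{itemize}[nosep]
\item A pair in $Q_1$ is joined by a path of $H$ whose length occurs in $f$.
\item A pair in $Q_2$ is joined by a path of $H$, followed by a trail of $\R'$, followed by a path of $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\zeta>0$. The demands are bounded by a constant, so Lemma~\ref{lem:smooth} gives a routing $g$. Form a hypergraph whose vertices are the edges of $H$, the pairs of $Q_1\cup Q_2$, and the trails of $\R'$.

For $xy\in Q_1$ and an $(x,y)$-path $P$, take the hyperedge $\{xy\}\cup E(P)$ with weight $g(P)$. For $xy\in Q_2$, consider a trail $R\in\R'$ in either direction, with ends $b,b'$, an $(x,b)$-path $P$, and a $(y,b')$-path $P'$. Take the hyperedge $\{xy,R\}\cup E(P)\cup E(P')$ with weight
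\[
\frac1{2|\R'|}\cdot\frac{g(P)}{D(x,b)}\cdot\frac{g(P')}{D(y,b')}.
\]
Each pair and each trail has total weight at most $1$. By the definition of $D$, each edge has total weight at most its load under $g$. So this is a fractional matching. Since $1-ss'\le(1-s)+(1-s')$ for $s,s'\in[0,1]$, its weight is at least $|Q_1|+|Q_2|-\Delta-\zeta t^2$.

Consider hyperedges of the second kind with given path lengths $\ell,\ell'$. By Lemma~\ref{lem:smooth}(c), each has weight $O(t^{-\ell-\ell'})$. Each is determined by a directed trail of $\R'$ and the $\ell+\ell'$ path vertices other than $b,b'$, so there are $O(t^{\ell+\ell'+2})$ choices. Prescribing the trail saves a factor of order $t^2$ in this count. Prescribing any one of the $\ell+\ell'$ vertices saves a factor of order $t$. So does prescribing one or both of $b,b'$, by the bound on $\beta'$.

It follows that prescribing any two vertices of the hypergraph saves a factor of order at least $t^3$. Similarly, the choices in which $P$ and $P'$ share an edge have total weight $O(t)$, and we discard them.

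Hyperedges of the first kind have length $\ell\ge2$ and weight $O(t^{1-\ell})$. Prescribing two vertices of the hypergraph fixes at least three of their $\ell+1$ path vertices.

Thus any two vertices of the hypergraph lie in hyperedges of total weight $O(1/t)$. Apply Theorem~\ref{thm:kahn}, and let $\zeta$ tend to $0$ slowly.
\end{proof}

\subsection{Choosing a subgraph}

Let $V_0$ be a piece with $\vol(V_0)\le Ct^2$, so that $|V_0|\le Ct$. Put
\[
U=(1-\eps)\tfrac76t,\qquad w(v)=(1-\eps)\deg(v)\ge2U,\qquad\sz X=|X|/U .
\]
For $A,B\subseteq V_0$, not necessarily disjoint, define the \emph{deficiencies}
\[
\df(A,B)=\frac{w(A)+w(B)-2e(A,B)}{U^2},\qquad\df(A)=\tfrac12\df(A,A)=\frac{w(A)-2e(A)}{U^2}.
\]
Since $d(V_0)\le\eps\vol(V_0)$, we have $\df(V_0)\le0$. Writing $a=\sz A$ and $b=\sz B$, the bound $e(A,B)\le|A||B|$ gives
\begin{equation}\label{eq:count}
\df(A,B)\ge2-2(1-a)(1-b).
\end{equation}
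In particular $\sz{V_0}\ge2$. Also, \eqref{eq:count} gives
\begin{equation}\label{eq:count2}
\df(A,B)\ge2\min\{1,\max\{a,b\}\}\qquad\text{whenever }\min\{a,b\}\le1.
\end{equation}

Call a pair of disjoint sets $A,B\subseteq V_0$ \emph{deficient} if $\sz A,\sz B\ge1$ and $\df(A,B)<3/2$. We define a graph $H$ with vertex set $N$, according to two cases.
\begin{description}[nosep]
\item[Case I: there is no deficient pair.] Let $N\subseteq V_0$ be minimal with $\sz N\ge1$ and $\df(N)<3/4$. Put $H=G[N]$.
\item[Case II: there is a deficient pair.] Choose one, $(A_0,B_0)$, with $N=A_0\cup B_0$ minimal. Let $H$ be the bipartite graph formed by the edges between $A_0$ and $B_0$.
\end{description}
In both cases write $n=\sz N$, and write $\overline Y=N\sm Y$ for $Y\subseteq N$.

\begin{lemma}\label{lem:caseI}
In Case I, we have $n>3/2$ and $2|E(H)|>(2n-1)U^2$, and $H$ has minimum degree greater than $U$. Moreover, for all $A,Z\subseteq N$,
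\[
\frac{e(A,Z)+e(\overline A,\overline Z)}{U^2}\ge\frac34\bigl(\min\{1,\sz A\}+\min\{1,\sz Z\}-1\bigr)-4\eps .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:count}, $(n-1)^2>1/4$, so $n>3/2$. The edge bound follows from $w(N)\ge2nU^2$. For $v\in N$, minimality gives $\df(N-v)>\df(N)$, which says that $2\deg_H(v)>w(v)$.

Let $c$ be the left side of the last inequality. We may assume that $c\le1$ and that $A$ and $Z$ are nonempty. Put $B=\overline Z$. Direct counting gives
\begin{equation}\label{eq:identity}
2c=\df(A,B)+\df(Z,\overline A)-2\df(N).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\df(A,B)-\df(N)\ge\min\{2\sz A,\tfrac32\}-\tfrac34-4\eps .
\end{equation}
If $\min\{\sz A,\sz B\}\le1$, this follows from~\eqref{eq:count2}. So assume that $\sz A,\sz B>1$, and put $I=A\cap B$. Note that $I\ne N$.

Suppose $\sz I\ge1$. Since $e(A,B)\le e(I)+e(A\cup B)$, we have $\df(A,B)\ge\df(I)+\df(A\cup B)$. By minimality this is at least $3/4+\df(N)$, as required.

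Suppose $\sz I<1$. It suffices to show that $\df(A,B)\ge3/2-4\eps$, so assume the contrary. Every edge of $H$ leaving $I$ is counted in $c$, so $\vol_H(I)\le|I|^2+cU^2\le2U^2$. Since $w(v)\ge(1-\eps)\deg_H(v)$, we get
\[
\df(A\sm I,B\sm I)\le\df(A,B)+2\bigl(\vol_H(I)-w(I)\bigr)/U^2<3/2 .
\]
Put $y=\sz{A\sm I}$ and $y'=\sz{B\sm I}$. There is no deficient pair, so~\eqref{eq:count2} implies $y,y'<1$. Applying~\eqref{eq:count} to $(A\sm I,B\sm I)$ and to $(A,B)$ gives
\[
(1-y)(1-y')>\tfrac14,\qquad(\sz I+y-1)(\sz I+y'-1)>\tfrac14 .
\]
All four factors are positive, so the two factors in each product have sum greater than $1$. Adding the two sums gives $\sz I>1$, a contradiction. This proves~\eqref{eq:claim}.

By symmetry, \eqref{eq:claim} also holds with $(Z,\overline A)$ in place of $(A,B)$. Then~\eqref{eq:identity} gives $c\ge\min\{\sz A,\frac34\}+\min\{\sz Z,\frac34\}-\frac34-4\eps$, which implies the lemma.
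\end{proof}

In Case II, put $h(Y)=\max\{\sz{Y\cap A_0},\sz{Y\cap B_0}\}$ and $c(Y)=d_H(Y)/U^2$ for $Y\subseteq N$.

\begin{lemma}\label{lem:caseII}
In Case II, we have $n>3$ and $2|E(H)|>(2n-\frac32)U^2$. Every $v\in N$ satisfies $\deg_H(v)>w(v)/2\ge U$. Moreover, every $Y\subseteq N$ satisfies the following.
\begin{enumerate}[(a),nosep]
\item $\max\{h(Y),h(\overline Y)\}\ge3/4$, and $c(Y)\ge\min\{3/4,h(Y),h(\overline Y)\}$.
\item If $h(Y)<3/4$ and $c(Y)\le1$, then $\vol(Y)-\vol_H(Y)\le(c(Y)+O(\eps))U^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:count}, $(\sz{A_0}-1)(\sz{B_0}-1)>1/4$. Hence $n>3$ and $h(N)>3/2$, which gives the first assertion of (a). The edge bound again follows from $w(N)\ge2nU^2$.

Write $\df_H(Y)=\df(Y\cap A_0,Y\cap B_0)=(w(Y)-2e_H(Y))/U^2$. By minimality and~\eqref{eq:count2}, every $Y\subsetneq N$ has $\df_H(Y)\ge\min\{3/2,2h(Y)\}$. Also $\df_H(N)<3/2$. Part (a) now follows from the identity $2c(Y)=\df_H(Y)+\df_H(\overline Y)-\df_H(N)$.

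If $Y\ne\emptyset$ and $h(Y)<3/4$, then $\df_H(\overline Y)\ge3/2>\df_H(N)$. This rearranges to $w(Y)<\vol_H(Y)+d_H(Y)$. Taking $Y=\{v\}$ gives the degree bound. Part (b) follows as well, since $w(Y)=(1-\eps)\vol(Y)$ and $\vol_H(Y)\le|Y|^2+d_H(Y)=O(U^2)$.
\end{proof}

In Case II we also need parity-breaking trails. We have $k\ge\frac{10}7U$ and $|N|>3U>k+1$. So Theorem~\ref{thm:ears}, with $q=2k^2$ and $\zeta=\eta$, gives a family $\R$ of $\lceil0.509U^2\rceil$ edge-disjoint parity-breaking trails for $(A_0,B_0)$.

If such a trail is cut at its visits to $N$, one of the resulting subtrails is parity-breaking. So we may assume that no trail of $\R$ has an internal vertex in $N$. Then $\R$ uses no edge of $H$. The number $\beta(v)$ of ends at $v$ therefore satisfies
\begin{equation}\label{eq:beta}
\beta(v)\le\deg(v)-\deg_H(v)\le3|N|,
\end{equation}
where the second inequality uses $w(v)<2\deg_H(v)$.

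\subsection{Choosing the branch vertices}

Put $\lambda=0.858$. Include each vertex of $N$ in $T$ independently with probability $\tau=\lambda/n$. Put $u=1-\tau>2/5$, $N'=N\sm T$, and $H'=H-T$. By the Chernoff and McDiarmid inequalities, the following hold with probability $1-o(1)$.
\begin{itemize}[nosep]
\item $|T|=\lambda U+o(t)$, and hence $(1+\eta)t\le|T|<U$.
\item Every $x\in N$ has $u\deg_H(x)+o(t)$ neighbors in $N'$ in the graph $H$.
\item For each of the boundedly many families of pairs of $N$ considered below, the number of its pairs inside $T$ is $\tau^2$ times its size, up to $o(t^2)$.
\item In Case II, the family $\R'$ of trails in $\R$ with both ends in $N'$ has size at least $(0.509u^2-o(1))U^2$. This uses~\eqref{eq:beta}.
\end{itemize}

We also need the cuts of $H'$ to resemble those of $H$.

\begin{lemma}\label{lem:sample}
With probability $1-o(1)$, we can associate a set $Y^*\subseteq N$ with each $Y\subseteq N'$ so that, uniformly over $Y,Z\subseteq N'$,
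\[
e_H(Y,Z)=u^2e_H(Y^*,Z^*)+o(t^2),\qquad|Y|=u|Y^*|+o(t).
\]
In Case II, the size estimate holds within each of $A_0$ and $B_0$, and $\beta(Y)=u\beta(Y^*)+o(t^2)$. All these estimates remain true when $Y$ and $Y^*$ are replaced by $N'\sm Y$ and $N\sm Y^*$, and likewise for $Z$.
\end{lemma}

\begin{proof}
Fix $\xi>0$. By the weak regularity lemma, $N$ has a partition into boundedly many parts $X_i$ such that
\[
e_H(Y,Z)=\sum_{i,j}d_{ij}|Y\cap X_i||Z\cap X_j|\pm\xi t^2\qquad\text{for all }Y,Z\subseteq N,
\]
where $d_{ij}\in[0,1]$. In Case II, we take it to refine a bounded partition that separates $A_0$ from $B_0$, and on whose parts $\beta$ varies by at most $\xi t$. With probability $1-o(1)$, we have $|X_i\cap N'|=u|X_i|+o(t)$ for all $i$. Let $Y^*$ contain $\min\{|X_i|,\lfloor|Y\cap X_i|/u\rfloor\}$ vertices of each $X_i$. All the estimates follow on letting $\xi$ tend to $0$ slowly.
\end{proof}

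Fix a set $T$ with all these properties. We join each pair of $T$ that is adjacent in $H$ by its edge, and use the edges inside $T$ for nothing else. It remains to join the other pairs.

\subsection{The fractional routing}

For $x\in T$, let $\pi_x$ be the uniform distribution on the $H$-neighbors of $x$ in $N'$. There are at least $uU-o(t)$ of them, so
\begin{equation}\label{eq:pi}
\pi_x(Y)\le\min\{1,\sz{Y^*}\}+o(1).
\end{equation}
In Case II we may replace $\sz{Y^*}$ by $h(Y^*)$. The same bounds hold for complements.

In the routings below, each pair $xy$ that is nonadjacent in $H$ puts load at most $\pi_x(v)$ on the edge $xv$, and at most $\pi_y(v)$ on the edge $yv$. These edges carry no other load. Since $\deg_H(x)>U>|T|$, the vertex $x$ has fewer non-neighbors in $T$ than neighbors in $N'$. So every edge between $T$ and $N'$ has load at most $1$, and we need only control the loads inside $H'$.

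We use the max-flow min-cut theorem in the following form. Let $\pi$ and $\nu$ be probability distributions on the vertices of a graph $J$, let $\mu\ge0$, and give every edge capacity $\kappa\mu$. Suppose that
\begin{equation}\label{eq:cut}
\pi(X)+\nu(V(J)\sm X)-1\le\kappa\,d_J(X)+\delta\qquad\text{for all }X\subseteq V(J).
\end{equation}
Then there is a flow of value at least $(1-\delta)\mu$ that sends at most $\mu\pi(v)$ from, and delivers at most $\mu\nu(v)$ to, each vertex $v$. We call this a \emph{commodity} of \emph{mass} $\mu$, with \emph{source} $\pi$ and \emph{target} $\nu$.

\begin{proofof}{Theorem~\ref{thm:small} in Case I}
Let $Q_1$ be the set of nonadjacent pairs of $T$, and let $Q_2=\emptyset$. By Lemma~\ref{lem:caseI},
\[
2|Q_1|\le\tau^2(n-1)^2U^2+o(t^2)\le\lambda^2u^2U^2+o(t^2)<\tfrac34u^2U^2 .
\]
Put $\kappa=4/(3u^2U^2)$, so that $2\kappa|Q_1|<1$. Let $J$ be the bipartite double cover of $H'$. Its vertex set is $N'\times\{0,1\}$, and each edge $vv'$ of $H'$ gives the two edges $(v,0)(v',1)$ and $(v',0)(v,1)$.

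Assign each pair of $Q_1$ to one of its ends. Suppose $x\in T$ is assigned $\mu_x>0$ pairs $xy$. Create a commodity of mass $\mu_x$ whose source is $\pi_x$ on $N'\times\{0\}$, and whose target $\nu_x$ is the average of the corresponding $\pi_y$ on $N'\times\{1\}$.

Given $X\subseteq V(J)$, put $A=\{v:(v,0)\in X\}$ and $Z=\{v:(v,1)\notin X\}$. Then $d_J(X)=e_H(A,Z)+e_H(N'\sm A,N'\sm Z)$. Lemmas~\ref{lem:sample} and~\ref{lem:caseI}, followed by~\eqref{eq:pi}, give
\[
\kappa\,d_J(X)\ge\min\{1,\sz{A^*}\}+\min\{1,\sz{Z^*}\}-1-O(\eps)\ge\pi_x(A)+\nu_x(Z)-1-O(\eps).
\]
So~\eqref{eq:cut} holds with $\delta=O(\eps)$.

Decompose each flow into paths, and project these to odd walks of $H'$. Each edge of $H'$ gets load at most $2\kappa\sum_x\mu_x<1$. Prepend to each walk the edge from $x$. Divide the weight ending at a vertex $v$ among the partners $y$ of $x$ in proportion to $\pi_y(v)$, and append the edge $vy$.

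This is a routing by odd walks. It meets all but $O(\eps)t^2$ of the demand, and exceeds no demand. Lemma~\ref{lem:round}, applied to $H$ without the edges inside $T$, joins all but $O(\eps)t^2\le\gamma t^2$ pairs of $Q_1$ by edge-disjoint odd paths. This is a near-immersion.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:small} in Case II}
Let $Q_1$ consist of the nonadjacent pairs of $T$ with one end in each of $A_0$ and $B_0$. Let $Q_2$ consist of the pairs of $T$ inside $A_0$ or inside $B_0$. Put $p=1/n<1/3$ and $\psi(p)=1-2p+\frac32p^2$. Since $|E(H)|\le|A_0||B_0|$, Lemma~\ref{lem:caseII} gives
\begin{align*}
|Q_1|+2|Q_2|&=\tau^2\bigl(|N|^2-|A_0||B_0|-|E(H)|\bigr)+o(t^2)\\
&\le\tau^2\bigl(|N|^2-2|E(H)|\bigr)+o(t^2)\ \le\ \lambda^2\psi(p)U^2+o(t^2).
\end{align*}
Put
\[
\rho=\max\Bigl\{\frac43,\ \frac1{1.018u}\Bigr\},\qquad\kappa=\frac\rho{u^2U^2}.
\]
Appendix~\ref{app:num} shows that $\rho\lambda^2\psi(p)\le u^2-0.002$. Hence
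\begin{equation}\label{eq:mass}
\kappa\bigl(|Q_1|+2|Q_2|\bigr)<1,\qquad|Q_2|\le|\R'| .
\end{equation}
For the second inequality, note that $|Q_2|<u^2U^2/(2\rho)\le0.509u^3U^2$ and $u\le1-1/(2C)$. Also $u>0.71$, so $|\R'|\ge t^2/4$. Together with~\eqref{eq:beta}, this verifies the assumptions on $\R'$ in Lemma~\ref{lem:round}.

We take $J=H'$ and create two kinds of commodities. For a partition $(X,Y)$ of $N'$, write $X^*=N\sm Y^*$ and $c=c(Y^*)$. By Lemma~\ref{lem:sample}, $\kappa\,d_J(X)\ge\rho c-o(1)$. So it suffices to bound the left side of~\eqref{eq:cut} by $\rho c+O(\eps)$.

\emph{Pairs in $Q_1$.} Assign each pair to its end $x\in A_0$, and define a commodity for $x$ as in Case~I, now in $H'$. By~\eqref{eq:pi} and Lemma~\ref{lem:caseII}(a), the left side of~\eqref{eq:cut} is at most
\[
\min\{1,h(X^*),h(Y^*)\}+o(1)\le\tfrac43c+o(1).
\]

\emph{Pairs in $Q_2$.} For each $x\in T$, take a commodity of mass $\deg_2(x)$, with source $\pi_x$ and target $\nu=\beta'/(2|\R'|)$. Here $\beta'\le\beta$ counts the ends of $\R'$. We bound $\pi_x(X)+\nu(Y)-1$ in three situations.
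\begin{itemize}[nosep]
\item If $c\ge3/4$, it is at most $1\le\frac43c$.
\item If $c<3/4$ and $h(X^*)<3/4$, it is at most $h(X^*)+o(1)\le c+o(1)$, by Lemma~\ref{lem:caseII}(a).
\item Otherwise $c<3/4$, and Lemma~\ref{lem:caseII}(a) gives $h(Y^*)<3/4$. By Lemma~\ref{lem:sample}, \eqref{eq:beta} and Lemma~\ref{lem:caseII}(b), it is at most
\[
\nu(Y)\le\frac{u\,\beta(Y^*)}{1.018u^2U^2}+o(1)\le\rho c+O(\eps).
\]
\end{itemize}

Thus every commodity satisfies~\eqref{eq:cut} with $\delta=O(\eps)$. The total mass is $|Q_1|+2|Q_2|$, so by~\eqref{eq:mass} the flows together put load at most $1$ on each edge of $H'$. Prepend to each flow path the edge from $x$. For the first kind of commodity, also append the last edge as in Case I. We obtain a routing that meets all but $O(\eps)t^2$ of the demands in Lemma~\ref{lem:round}, and exceeds none of them.

That lemma, applied to $H$ without the edges inside $T$, joins all but $O(\eps)t^2\le\gamma t^2$ pairs of $Q_1\cup Q_2$. A pair in $Q_1$ gets a path between opposite sides of $H$, which is odd. A pair in $Q_2$ has its ends on the same side, and gets two paths of $H$ with one parity-breaking trail between them. This trail is also odd. So we have a near-immersion.
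\end{proofof}

\section{Extensions}\label{sec:ext}

\paragraph{All values of $t$, ordinary immersions, and independence number.}
If $t<t_0$, a graph with no totally odd immersion of $K_t$ has none of $K_{t_0}$. Every graph satisfies $\chi(G)\ge|V(G)|/\alpha(G)$. So Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
There is a constant $c$ such that every nonempty graph $G$ has a totally odd immersion of a clique of order at least
\[
\tfrac35\chi(G)-c\ \ge\ \frac{3|V(G)|}{5\alpha(G)}-c .
\]
In particular, every graph with no immersion of $K_t$ is $(5t/3+O(1))$-colorable.
\end{corollary}

\paragraph{What remains open.}
We have not reached the conjectured coefficient $1$. The Kempe-chain step supplies minimum degree $2k-t$, and our routing in a small piece needs minimum degree more than $2t$. So this approach cannot go below $3/2$ without a new idea. The remaining loss, from $3/2$ to $5/3$, comes from balancing Cases I and II.

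Our immersions use trails, as in~\cite{Churchley,IS}, and these may pass through branch vertices. We make no claim about the stronger conjecture of~\cite{JQT}. Finally, $t_0$ is very large because we use the regularity lemma.

\appendix
\section{The numerical inequality for Case II}\label{app:num}

Let $0\le p\le1/3$, $\lambda=0.858$, $u=1-\lambda p$, and $\psi(p)=1-2p+\frac32p^2$. We show that $\rho\lambda^2\psi(p)\le u^2-0.002$ for both possible values of $\rho$.

First let $\rho=4/3$. We have $\frac43\lambda^2<0.982$, and
\[
u^2-0.982\,\psi(p)\ \ge\ 0.018+p\,(0.248-0.737p)\ \ge\ 0.018 .
\]

Now let $\rho=1/(1.018u)$. We have $\lambda^2/1.018<0.7232$. Put $g(p)=u^3-0.7232\,\psi(p)$. Since $u^2\ge1-1.716p$,
\[
g'(p)=-2.574u^2+0.7232\,(2-3p)\ \le\ -1.12+2.25p\ <\ 0 .
\]
Hence $g(p)\ge g(1/3)=0.714^3-0.3616>0.002$. Dividing by $u\le1$ gives the required inequality.

\end{document}
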